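\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{The Fairness-Accuracy Frontier with Many Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For two groups, Liang, Lu, Mu and Okumura showed that a property of an algorithm's inputs, group-balance, governs whether fairness can justify a Pareto-dominated algorithm. We settle this question for any number of groups and any convex, translation-invariant measure of unfairness. The governing property is \emph{coalition-balance}: no outcome that is optimal for a subset of the groups may favor the remaining groups. It guarantees that the fairness-accuracy frontier equals the Pareto frontier, it is the weakest property of the Pareto frontier that does so, and it is necessary under a mild regularity condition. Under the many-group order proposed by those authors, the two-group picture that they expected to persist breaks down. With three or more groups and no ties, balance requires all groups to share one optimal point with equal errors. Under the variance or the range, balance holds robustly for some inputs. Deciding whether the two frontiers coincide is coNP-hard.
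\end{abstract}

\maketitle

\section{Introduction}

Suppose a lender screens applicants from three groups with a single algorithm. For each group there is a rule that makes no mistakes on that group. There is also a Pareto-optimal rule that misclassifies exactly a quarter of every group. If there were only two groups, either fact would imply that a concern for fairness never justifies a Pareto-dominated rule. With three groups the inference is wrong. In Example~\ref{ex:three} both facts hold, and yet a rule that needlessly misclassifies an eighth of one group cannot be improved without increasing either unfairness or another group's error.

The two-group statement comes from the main theorem of Liang, Lu, Mu and Okumura \cite{LLMO}, henceforth LLMO. Their \emph{fairness-accuracy (FA) frontier} collects the feasible group errors that cannot be reduced without making them more unequal. Inputs are \emph{group-balanced} if each group has the lower error at its own optimal point. In that case the FA frontier is the Pareto frontier. Otherwise it continues, up to the fairest point, along an arc on which errors rise and the gap between them narrows. For more groups, LLMO propose to compare each group's distance from the average error, and they expect their theorem to extend qualitatively \cite[Section~6.5]{LLMO}. Which property of the inputs replaces group-balance, and does the two-group picture survive?

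Our first result identifies the property. Take a coalition of groups and an outcome that is Pareto optimal for its members, the insiders. Inputs are \emph{coalition-balanced} if no such outcome favors the outsiders. The meaning of ``favors'' is derived from the measure of unfairness and has a closed form in the usual cases. Under the variance, for instance, it means that no outsider's error exceeds the insiders' mean and some outsider's error is below it. Theorem~\ref{thm:main} shows that coalition-balance makes the two frontiers equal. It also shows that coalition-skew makes them differ whenever the inputs are \emph{regular}. Regularity holds for rich continuous covariates, and also when each group has one decision-relevant covariate value of its own. For finite covariates we describe the frontier without assuming regularity.

Whether the two-group picture survives depends on the measure. Under LLMO's proposal it does not. With at least three groups and no ties, inputs are balanced only if there is no tradeoff of any kind (Theorem~\ref{thm:collapse}). With rich continuous covariates, the frontier always contains an outcome that is strictly worse for \emph{every} group than another feasible outcome. Under the variance or the range, in contrast, balance holds on an open set of feasible sets.

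Finally, group-balance is checked at two points, and one would like an equally simple test for many groups. Theorem~\ref{thm:hard} rules out any polynomial-time test unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Related Literature}

\subsubsection{The fairness-accuracy frontier}
The model and the question are LLMO's. Liu and Molinari \cite{LM} study the two-group frontier through its support function. The closest later result is due to Liu, Molinari and Velez \cite{LMV}. For two groups, with separate losses for accuracy and fairness, they give a necessary and sufficient condition for the frontiers to coincide. Their no-kink assumption plays the role that regularity plays here, and their separation test for frontier membership is akin to Proposition~\ref{prop:weights}. Fallah, Jordan and Ulichney \cite{FJU} study finite-sample estimation in a linear model and discuss extensions of that problem to several groups.

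\subsubsection{Leveling down}
That parity requirements can lead to Pareto-dominated classifiers is well documented \cite{MWR,TVL}. Martinez, Bertran and Sapiro \cite{MBS} show that a minimax Pareto-optimal classifier weakly improves on every equal-error classifier, and that parity can then be reached by raising the errors of the better-off groups. We use the same operation in the proof of Theorem~\ref{thm:main}.

\subsubsection{Multiobjective optimization}
The two frontiers coincide when unfairness is a \emph{nonessential objective} in the sense of Gal and Leberling \cite{GL}. Malinowska \cite{Mal} and Malinowska and Torres \cite{MT} give necessary and sufficient conditions for this in general convex and linear problems. Our contribution is a criterion that involves only coalition-optimal points, together with its closed forms and consequences. The tools, namely free disposal, separation and weighted sums, are classical \cite{ABB,Ise}.

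\section{Framework}

\subsection{Setup and Notation}

An individual has covariates $X$, a type $Y$, and a group $G\in\{1,\dots,n\}$, where $n\ge2$ and $p_g:=\mathbb P(G=g)>0$. An algorithm $a$ takes decision $d=1$ with probability $a(X)$ and decision $d=0$ otherwise. Given a bounded loss $\ell(d,y)$, the error $e_g(a)$ is the expected loss in group $g$.

The \emph{feasible set} $\cE_X\subset\R^n$ consists of the error vectors of the permitted algorithms, and we assume that it is compact and convex. If $X$ takes finitely many values and the designer may randomize over some class of deterministic algorithms, $\cE_X$ is a polytope. If algorithms are \emph{unconstrained}, then
\[
e(a)=e(0)+\mathbb E[a(X)\Delta(X)],\quad\text{where}\quad
\Delta_g(x):=\tfrac1{p_g}\mathbb E\big[(\ell(1,Y)-\ell(0,Y))\one\{G=g\}\mid X=x\big].
\]

We write $e\le e'$ for the coordinatewise order, $e\lneq e'$ if also $e\ne e'$, and $e\ll e'$ if every inequality is strict. The unweighted mean of $e$ is $\bar e$. The vector of ones is $\one$, and $\one_g$ and $\one_S$ are indicator vectors. A vector $\nu$ \emph{supports} $e\in\cE_X$ if $e$ minimizes $\nu\cdot x$ over $x\in\cE_X$.

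\subsection{Measures of Unfairness}

\begin{definition}
A \emph{measure of unfairness} is a map $U=(U_1,\dots,U_J):\R^n\to\R^J$ with convex components such that $U(e+c\one)=U(e)$ for all $c\in\R$. We say that $e$ \emph{weakly dominates} $e'$ if $e\le e'$ and $U(e)\le U(e')$, and that $e$ \emph{FA-dominates} $e'$ if in addition $e\neq e'$.
\end{definition}

A measure is \emph{symmetric} if it is scalar, invariant under permutations of the groups, and larger at nonconstant vectors than at constant ones. Examples are the \emph{variance} $\sum_g(e_g-\bar e)^2$, the \emph{range} $\max_g e_g-\min_g e_g$, and the \emph{Gini difference} $\sum_{g<h}|e_g-e_h|$.

Two vector-valued examples are the \emph{pairwise gaps} $(|e_g-e_h|)_{g<h}$ and the \emph{deviation measure} $(|e_g-\bar e|)_g$. The latter is LLMO's proposal. For $n=2$, all five give LLMO's order.

\subsection{The Two Frontiers}

The \emph{Pareto frontier} $\cP_X$ is the set of feasible $e$ for which no feasible $e'$ satisfies $e'\lneq e$. The \emph{FA frontier} $\cF_X$ is the set of feasible points that no feasible point FA-dominates. Clearly $\cP_X\subseteq\cF_X$. These definitions, and those below, apply to any compact convex set in place of $\cE_X$.

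\section{The Fairness-Accuracy Frontier}\label{sec:frontier}

Section~\ref{sec:key} defines coalition-balance, Section~\ref{sec:main} states the main theorem, and Section~\ref{sec:alt} describes the frontier for finite covariates. All proofs are in the appendices.

\subsection{Key Property: Coalition-Balance versus Coalition-Skew}\label{sec:key}

A \emph{coalition} is a nonempty proper subset $S$ of the groups. We write $e_S$ for the errors of its members, the insiders, and $e_{-S}$ for those of the outsiders. A feasible point $e$ is \emph{$S$-optimal} if no feasible $e'$ has $e'_S\lneq e_S$.

\begin{definition}
A vector $\hat e\in\R^n$ is \emph{$S$-rigid} if no $e'\in\R^n$ with $e'_S=\hat e_S$ FA-dominates it. A vector $e$ \emph{favors the outsiders of $S$} if $e\lneq\hat e$ for some $S$-rigid $\hat e$ with $\hat e_S=e_S$. The set of such $e$ is denoted $D_S$.
\end{definition}

In words, the outsiders are favored if their errors can be raised to a level from which every reduction of those errors makes the outcome less fair in some respect. The set $D_S$ depends on the measure and not on the inputs.

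\begin{definition}
$X$ is \emph{coalition-skewed} if, for some coalition $S$, an $S$-optimal point lies in $D_S$. Otherwise $X$ is \emph{coalition-balanced}.
\end{definition}

Lowering the outsiders' errors preserves membership in $D_S$. It therefore suffices to examine $S$-optimal points that are Pareto optimal, and coalition-balance depends on $\cE_X$ only through $\cP_X$.

\begin{proposition}\label{prop:bench}\leavevmode
\begin{itemize}
\item[(a)] For each measure below, $D_S=\{e:e_{-S}\lneq m(e_S)\one\}$, with the following benchmark $m$.
\[
\begin{array}{lcccc}
\toprule
\text{measure}&\text{range}&\text{variance}&\text{Gini difference}&\text{pairwise gaps}\\
m(e_S)&\text{minimum}&\text{mean}&\text{lower median}&\text{maximum}\\
\bottomrule
\end{array}
\]
\item[(b)] For every symmetric measure,
\[
\{e:e_{-S}\lneq(\min e_S)\one\}\subseteq D_S\subseteq\{e:e_{-S}\lneq(\max e_S)\one\}.
\]
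\item[(c)] For the deviation measure, $D_S=\{e:\max e_S>\bar e\}$.
\end{itemize}
\end{proposition}

With two groups, coalition-skew says that some group has the strictly higher error at its own optimal point. This is LLMO's group-skew, apart from a boundary case with a group-optimal point on the diagonal, in which their theorem also gives $\cF_X=\cP_X$. With three groups, the group-optimal points no longer suffice.

\begin{example}\label{ex:three}
There are three groups of eight people, $Y$ is binary, and $\ell(d,y)=\one\{d\ne y\}$. The table gives head counts, with the type in parentheses.
\[
\begin{array}{cccccc}
\toprule
&x_1&x_2&x_3&x_4&x_5\\
\text{group }1&1\ (1)&2\ (0)&5\ (0)&&\\
\text{group }2&3\ (0)&4\ (1)&&1\ (0)&\\
\text{group }3&1\ (0)&4\ (0)&&&3\ (0)\\
\bottomrule
\end{array}
\]
Writing $a_i=a(x_i)$, the expected numbers of mistakes are
\[
(1,4,0)+a_1(-1,3,1)+a_2(2,-4,4)+(5a_3,\,a_4,\,3a_5).
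\]
The group-optimal points are $(0,7,1)$, $(3,0,4)$ and $(1,4,0)$, so each group is strictly best off at its own optimum. The point $(2,2,2)$ is supported by $(2,2,1)$, so it is Pareto optimal.

However, $(1,4,0)$ is supported by $(5,2,0)$ and is thus $\{1,2\}$-optimal. It favors group~3 under every measure in Proposition~\ref{prop:bench}. Under each of them, the feasible and Pareto-dominated point $(1,4,1)$ lies on the FA frontier. A feasible point below it can differ only in the third coordinate, and lowering that coordinate increases unfairness.
\end{example}

\subsection{Characterization of the FA Frontier}\label{sec:main}

Even with two groups, skew need not enlarge the frontier, because a kink in the feasible set can make the fairest point Pareto optimal. The next condition excludes such kinks.

\begin{definition}
$X$ is \emph{regular} if every vector that supports a point of $\cP_X$ is nonnegative.
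\end{definition}

\begin{lemma}\label{lem:regular}
With unconstrained algorithms, $X$ is regular under either of these conditions:
\begin{itemize}
\item[(I)] for each $g$, with positive probability $\Delta_g(X)$ is the only nonzero entry of $\Delta(X)$;
\item[(D)] $\Delta(X)$ has a density that is positive on a neighborhood of the origin.
\end{itemize}
Under \textup{(D)}, each nonzero vector supports exactly one point, and each point has at most one supporting direction.
\end{lemma}

Condition (I) holds if each group has a decision-relevant covariate value, however rare, that occurs in no other group.

\begin{theorem}\label{thm:main}
Fix any number of groups and any measure of unfairness.
\begin{itemize}
\item[(a)] If $X$ is coalition-balanced, then $\cF_X=\cP_X$.
\item[(b)] If $X$ is coalition-skewed and regular, then $\cF_X\supsetneq\cP_X$.
\item[(c)] $X$ is coalition-balanced if and only if every compact convex set with Pareto frontier $\cP_X$ has FA frontier $\cP_X$.
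\end{itemize}
\end{theorem}

Part (c) says that no weaker condition on the Pareto frontier can replace coalition-balance in (a). For the idea of the proof, let the designer raise any error at will. At an undominated but inefficient outcome, the groups whose errors are not inflated form a coalition for which that outcome is optimal. This gives (a). For (b), we show that if the frontiers of a regular $X$ coincide, then the freedom to raise errors is of no use to any designer.

With rich covariates, the conflict takes a strong and stable form.

\begin{proposition}\label{prop:strong}
Suppose algorithms are unconstrained, \textup{(D)} holds, and $X$ is coalition-skewed. Then there are $e\in\cF_X$ and $e'\in\cE_X$ with $e'\ll e$. The same is true of every compact convex set sufficiently close to $\cE_X$ in Hausdorff distance.
\end{proposition}

\subsection{Alternate Characterizations of the FA Frontier}\label{sec:alt}

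The next two results cover LLMO's setting of finite covariates and do not assume regularity. The first is the counterpart of their upward-sloping arc.

\begin{proposition}\label{prop:path}
Suppose $\cE_X$ is a polytope and $U$ is piecewise linear or is the variance. Then $\cF_X$ is closed. Each point of $\cF_X\setminus\cP_X$ is the end of a continuous path in $\cF_X$ that starts in $\cP_X$ and along which no error decreases. If $U$ is scalar, it strictly decreases as the path moves.
\end{proposition}

The second determines the frontier point by point. For piecewise linear $U$, let $K(e)$ be the polytope of all $w\ge0$ with $\bar w=1$ such that $U(e-\varepsilon w)\le U(e)$ for small $\varepsilon>0$.

\begin{proposition}\label{prop:weights}
Suppose $\cE_X$ is a polytope and $U$ is piecewise linear. A feasible point $e$ lies in $\cF_X$ if and only if it is supported by some $\nu$ with $\nu\cdot w>0$ for all $w\in K(e)$. For the deviation measure, this condition on $\nu$ reads
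\begin{equation}\label{eq:dev}
\sum_{g:\,e_g<\bar e}\Big(\nu_g-\min_{h:\,e_h>\bar e}\nu_h\Big)^+<\sum_g\nu_g .
\end{equation}
\end{proposition}

If $n=2$ and $e_1<e_2$, then \eqref{eq:dev} says that $\nu_2>0$ and $\nu_1+\nu_2>0$, which describes LLMO's arc above the diagonal. For $n\ge3$, it can permit a negative weight on a group whose error is \emph{above} the average. This cannot happen with two groups.

\section{Which Features of the Two-Group Case Survive?}\label{sec:survive}

\subsection{The Deviation Measure}

Call $X$ \emph{tie-free} if, for each $g$, exactly one point of $\cP_X$ minimizes $e_g$. This always holds for two groups. With unconstrained algorithms it holds under (D). It also holds if $\Delta(X)$ almost surely has either no zero entry or at most one nonzero entry, as in Example~\ref{ex:three}.

\begin{theorem}\label{thm:collapse}
Let $n\ge3$ and let $U$ be the deviation measure.
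\begin{itemize}
\item[(a)] A tie-free $X$ is coalition-balanced if and only if $\cP_X$ is a single point with equal errors. Hence, if $X$ is tie-free and regular, $\cF_X=\cP_X$ holds only in that case.
\item[(b)] If algorithms are unconstrained and \textup{(D)} holds, then $\cF_X$ always contains a point that is strictly worse for every group than some feasible point. The same is true of every feasible set sufficiently close to $\cE_X$.
\end{itemize}
\end{theorem}

LLMO's expectation was not a formal conjecture, and Theorem~\ref{thm:main} shows that a dichotomy does hold under their order. But its first branch, in which groups compete for accuracy and fairness never calls for inefficiency, disappears for tie-free regular inputs once there is a third group. The last sentence of (b) extends the conclusion to finite covariates that approximate continuous ones well. Ties must be excluded in (a), since the unit simplex in $\R^3$ is a coalition-balanced set.

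\subsection{The Variance and the Range}

Under these measures, the first branch is robust for every $n$.

\begin{proposition}\label{prop:ball}
Let $U$ be the variance or the range, and let $B$ be a Euclidean ball centered on the diagonal. Every compact convex set sufficiently close to $B$ is coalition-balanced.
\end{proposition}

A ball is a limit of sums of line segments. By Lemma~\ref{lem:realize} below, the proposition therefore covers models with finite covariates and unconstrained algorithms.

\subsection{The Complexity of Testing}

An instance now consists of a rational joint distribution of $(X,Y,G)$ with finite support, and $n$ is part of the input. Algorithms are unconstrained, $Y\in\{0,1,2\}$, and $\ell(d,y)=\one\{d\neq y\}$.

\begin{theorem}\label{thm:hard}\leavevmode
\begin{itemize}
\item[(a)] Fix a symmetric measure for each $n$, or use the pairwise gaps. It is coNP-hard to decide whether $X$ is coalition-balanced, and whether $\cF_X=\cP_X$, even for regular $X$.
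\item[(b)] Under the deviation measure it is coNP-hard to decide whether $\cF_X=\cP_X$, even if one group has the strictly highest error under every algorithm.
\end{itemize}
\end{theorem}

Suppose $\mathrm P\ne\mathrm{NP}$. Part (a) shows that no test based on the $n$ group-optimal points and the fairest point, or on any other data computable in polynomial time, can efficiently replace coalition-balance. The instances in (b) are all coalition-skewed. So regularity cannot be dropped from Theorem~\ref{thm:main}(b), nor traded for an efficiently checkable list of exceptions.

\section{Extensions}

\subsection{More decisions}
Theorem~\ref{thm:main} uses only that $\cE_X$ is compact and convex. It therefore holds for any finite set of decisions, for group-dependent losses, and under capacity constraints.

\subsection{Measures that are not translation-invariant}
The proof of Theorem~\ref{thm:main} uses translation invariance only to show that the coalition in Lemma~\ref{lem:key} is nonempty. The theorem holds for every $U$ with convex components if the empty coalition is also admitted, with all feasible points counted as optimal for it.

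\section{Conclusion}

With many groups, a conflict between fairness and efficiency is detected at the optima of coalitions, and how often it arises depends sharply on the measure of unfairness. Two matters remain outside our analysis. We have assumed that unfairness is a function of the group errors, so a many-group version of the result in \cite{LMV} on separate fairness losses is open. We have also not considered a designer who controls only the inputs.

\appendix

\section{Proofs for Section \ref{sec:frontier}}

We drop the subscript $X$ and use three standard facts about a compact convex set $\cE$.
\begin{itemize}
\item[(F1)] If a convex function on $\R^n$ is minimized over $\cE$ at $e$, then one of its subgradients at $e$ supports $e$ \cite[Theorem 27.4]{Roc}.
\item[(F2)] If $e\in\cE$ and no $e'\in\cE$ has $e'\ll e$, then some nonzero $\nu\ge0$ supports $e$. This follows by separation.
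\item[(F3)] A point of a polytope is Pareto optimal if and only if some $\nu\gg0$ supports it \cite{ABB,Ise}.
\end{itemize}
Applied to the projection of $\cE$ on the coordinates in $S$, (F2) and (F3) give the corresponding statements for $S$-optimal points, with $\nu_{-S}=0$.

\subsection{Proof of Proposition \ref{prop:bench}}

For a benchmark $m$, consider two statements:
\begin{itemize}
\item[(i)] every $S$-rigid $e$ has $e_{-S}\le m(e_S)\one$;
\item[(ii)] $\hat e:=(e_S,m(e_S)\one)$ is $S$-rigid for every $e_S$.
\end{itemize}
Statement (i) gives $D_S\subseteq\{e:e_{-S}\lneq m(e_S)\one\}$, and (ii) gives the reverse inclusion.

\emph{Part (b).} Any subgradient $u$ of $U$ at a point $x$ has $\sum_gu_g=0$, by translation invariance. Comparing $x$ with the vector obtained by swapping coordinates $g$ and $h$ gives $(u_g-u_h)(x_g-x_h)\ge0$.

To prove (i) for the maximum, suppose the set $T$ of groups with the highest error at $e$ contains no insider. For small $\varepsilon>0$, the groups in $T$ still have the strictly highest errors at $x=e-\varepsilon\one_T$. A subgradient $u$ at $x$ thus has $u\cdot\one_T\ge0$. So $U(e)\ge U(x)$, and $e$ is not rigid.

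Next we prove (ii) for the minimum. If $\hat e$ is constant, lowering outsiders' errors makes it nonconstant and raises $U$. Otherwise, let $T$ be the set of groups with the lowest error, which contains all outsiders. Averaging over the permutations of $T$ gives a subgradient $u$ at $\hat e$ that is constant on $T$, and this constant is its smallest entry. Since $\hat e$ does not minimize $U$, we have $u\neq0$, so $u$ is negative on $T$. Lowering outsiders' errors therefore raises $U$.

\emph{Part (a).} For the range, (ii) was just shown. For (i), an outsider's error above $\min e_S$ can be lowered slightly without increasing the range.

For the variance, an outsider's error above $\bar e$ can be lowered slightly so as to reduce $U$. So a rigid $e$ has $e_{-S}\le\bar e\one$, which forces $\bar e\le m(e_S)$ and gives (i). If $w\ne0$ vanishes on $S$, then $U(\hat e-w)=U(\hat e)+U(w)>U(\hat e)$, which gives (ii).

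For the Gini difference, $m$ is the smallest minimizer of $\psi(c)=\sum_{h\in S}|c-e_h|$. If the highest outsider error exceeds $m$, lower slightly all outsider errors at that level. No gap between outsiders widens, and $\psi$ is nondecreasing above $m$, so (i) follows. At $\hat e$ the gaps between outsiders are zero, and lowering an outsider's error raises $\psi$. This gives (ii).

For the pairwise gaps, if only outsiders have the highest error, then lowering those errors together widens no gap. This gives (i). At $\hat e$, lowering an outsider's error opens a gap with the worst-off insider, which gives (ii).

\emph{Part (c).} We claim that $e$ is $S$-rigid if and only if $\max e_S\ge\bar e$. If an insider's error is at least $\bar e$, then lowering outsiders' errors lowers the mean and increases that insider's deviation. If all insiders are below the mean, pick $h$ with $e_h>\bar e$ and let $w=\one-\one_S+|S|\one_h$. Then $w\ge0$, $w_S=0$ and $\bar w=1$. Moving to $e-\varepsilon w$ shrinks the deviations of $h$ and of the insiders and leaves the others unchanged. This proves the claim. Raising outsiders' errors strictly raises the mean, by as little as we like, so $D_S=\{e:\max e_S>\bar e\}$. \qed

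\subsection{Proof of Lemma \ref{lem:regular}}

Under (I), a Pareto-optimal algorithm takes the decision that is best for $g$ almost surely on the event that $\Delta_g(X)$ is the only nonzero entry. Reversing the decision there shows that $e+c\one_g$ is feasible for some $c>0$. Hence $\nu_g\ge0$ for every $\nu$ that supports $e$.

Next, $\nu$ supports $e(a)$ if and only if, almost surely, $a(X)=1$ when $\nu\cdot\Delta(X)<0$ and $a(X)=0$ when $\nu\cdot\Delta(X)>0$. Under (D) and for $\nu\ne0$, this determines $a$ almost surely. If nonzero $\mu$ and $\nu$ have different directions, then $\mu\cdot\Delta(X)<0<\nu\cdot\Delta(X)$ with positive probability, so they support different points. Regularity now follows from (F2). \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\hat\cE=\cE+\R^n_+$, and let $\hat\cF$ be the set of its FA-undominated points. Every point of $\hat\cE$ is weakly dominated by a point of $\hat\cF$. To find one, minimize total error over the compact set of points of $\hat\cE$ that weakly dominate it. The same holds for $\cE$ and $\cF$.

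\begin{lemma}\label{lem:key}
A vector $\hat e$ lies in $\hat\cF\setminus\cP$ if and only if there are a coalition $S$ and an $S$-optimal point $e$ such that $\hat e_S=e_S$, $e\lneq\hat e$, and $\hat e$ is $S$-rigid. In particular, $X$ is coalition-balanced if and only if $\hat\cF\subseteq\cP$.
\end{lemma}

\begin{proof}
Given such $S$ and $e$, we have $\hat e\in\hat\cE\setminus\cP$. By $S$-optimality, any $x\in\hat\cE$ with $x\le\hat e$ has $x_S=\hat e_S$. By rigidity, $x$ does not FA-dominate $\hat e$. So $\hat e\in\hat\cF$.

Conversely, let $\hat e\in\hat\cF\setminus\cP$. Let $Z$ be the set of groups $g$ for which some $x\in\cE$ has $x\le\hat e$ and $x_g<\hat e_g$, and let $S$ be its complement. Since $\hat e\notin\cP$, the set $Z$ is nonempty. Averaging one such $x$ for each $g\in Z$ gives $e\in\cE$ with $e_Z\ll\hat e_Z$ and $e_S=\hat e_S$. If $S$ were empty, then $\hat e-\varepsilon\one$ would lie in $\hat\cE$ for small $\varepsilon>0$ and would FA-dominate $\hat e$. So $S$ is a coalition.

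Suppose $x\in\cE$ has $x_S\lneq e_S$. For small $\varepsilon$, the feasible point $(1-\varepsilon)e+\varepsilon x$ is at most $\hat e$, and it is strictly smaller in a coordinate of $S$. This contradicts the definition of $Z$, so $e$ is $S$-optimal.

Finally, suppose $x\in\R^n$ has $x_S=\hat e_S$ and FA-dominates $\hat e$. By convexity of $U$, so does $(1-\varepsilon)\hat e+\varepsilon x$. For small $\varepsilon$ this vector is at least $e$, so it lies in $\hat\cE$. This contradicts $\hat e\in\hat\cF$, so $\hat e$ is $S$-rigid.
\end{proof}

\begin{lemma}\label{lem:sep}
Suppose $\hat e\in\hat\cF\setminus\cE$. There are $\gamma\gg0$ and $t\ge0$ such that every minimizer of $\varphi(x):=\gamma\cdot x+t\cdot U(x)$ over $\cE$ lies in $\cF$ and is supported by a vector with a negative entry.
\end{lemma}

\begin{proof}
No point of $\cE$ weakly dominates $\hat e$. So $(\hat e,U(\hat e))$ lies outside the closed convex set
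\[
\{(y,u):y\ge x\text{ and }u\ge U(x)\text{ for some }x\in\cE\}.
\]
Strict separation gives $(\gamma,t)$ with $\varphi(\hat e)<\min_\cE\varphi$. These coefficients are nonnegative because the set is closed under increasing any coordinate. Since $\cE$ is compact, we may perturb $\gamma$ so that $\gamma\gg0$.

A minimizer $x$ of $\varphi$ over $\cE$ then lies in $\cF$. By (F1), a subgradient $\nu$ of $\varphi$ at $x$ supports $x$. Choose $e\in\cE$ with $e\le\hat e$. Then
\[
0>\varphi(\hat e)-\varphi(x)\ge\nu\cdot(\hat e-x)\ge\nu\cdot(\hat e-e),
\]
so $\nu$ has a negative entry.
\end{proof}

For part (a), let $e\in\cE\setminus\cP$. Some point of $\hat\cF$ weakly dominates $e$. By Lemma~\ref{lem:key} that point lies in $\cP$, so it is feasible and differs from $e$. Hence $e\notin\cF$.

For part (b), Lemma~\ref{lem:key} gives $\hat e\in\hat\cF\setminus\cP$. If $\hat e\in\cE$, then $\hat e\in\cF\setminus\cP$. Otherwise Lemma~\ref{lem:sep} gives a point of $\cF$ supported by a vector with a negative entry. By regularity, that point is not in $\cP$.

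For part (c), recall that coalition-balance depends only on $\cP$, so necessity of the stated property follows from (a). If $X$ is coalition-skewed, then $\cE+[0,1]^n$ has Pareto frontier $\cP$ and is regular and coalition-skewed. Now apply (b). \qed

\subsection{Proof of Proposition \ref{prop:strong}}

Take $S$, $e$ and $\hat e$ as in Lemma~\ref{lem:key}. By (F2), a nonzero vector that vanishes outside $S$ supports $e$. If $\hat e$ were feasible, the same vector would support $\hat e$, contrary to Lemma~\ref{lem:regular}. So Lemma~\ref{lem:sep} applies and gives a function $\varphi$. Every minimizer $x$ of $\varphi$ over $\cE$ has a supporting vector with a negative entry. Since its supporting direction is unique, (F2) gives $y\in\cE$ with $y\ll x$. This proves the first claim.

Suppose the conclusion fails for sets $\cE^k\to\cE$. Let $x^k$ minimize $\varphi$ over $\cE^k$, so that $x^k$ is on the FA frontier of $\cE^k$. Along a subsequence, $x^k$ converges to a minimizer $x$ over $\cE$. Take $y\ll x$ as above and $y^k\in\cE^k$ with $y^k\to y$. Then $y^k\ll x^k$ for large $k$, a contradiction. \qed

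\subsection{Proof of Proposition \ref{prop:path}}

Suppose $e\in\cE$ is FA-dominated by $e+d\in\cE$. Since $\cE$ is a polytope, for each small $\varepsilon>0$ we have $x+\varepsilon d\in\cE$ for all $x\in\cE$ near $e$. We claim that also $U(x+\varepsilon d)\le U(x)$.

If $U$ is piecewise linear, only the affine pieces active at $e$ matter near $e$, and each is nonincreasing in direction $d$. If $U$ is the variance, then either $d$ is constant and $U$ is unchanged, or $U(e+\varepsilon d)<U(e)$ and the inequality persists nearby. This proves the claim, so $\cF$ is closed. Taking $U=0$ shows that $\cP$ is closed.

Next, every $q\in\cF\setminus\cP$ is a limit of points $x\in\cF$ with $x\lneq q$. Indeed, take a feasible $p\lneq q$, and let $x^k\in\cF$ weakly dominate $q+(p-q)/k$. Every limit point of $(x^k)$ weakly dominates $q$, and so equals $q$.

Fix $e\in\cF\setminus\cP$ and $\eta>0$. Put $q^0=e$, and let $q^{j+1}$ minimize total error over
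\[
\{x\in\cF:x\le q^j,\ \|x-q^j\|_1\le\eta\}.
\]
The sequence decreases to some $q\in\cF$. If $q\notin\cP$, there is $x\in\cF$ with $x\lneq q$ and $\|x-q\|_1<\eta/2$. For large $j$ it is available at step $j$ and has lower total error than $q^{j+1}$, which is impossible. So $q\in\cP$. We obtain a finite decreasing chain in $\cF$ from $e$ to $\cP$ with steps of length at most $\eta$.

Join the chain by segments, parametrize it by the fall in total error, and extend it by a constant to a fixed bounded interval. The resulting paths are monotone and $1$-Lipschitz in $\|\cdot\|_1$. By the Arzel\`a--Ascoli theorem, they converge along a sequence $\eta\to0$. Since $\cF$ and $\cP$ are closed, the limit is a decreasing path in $\cF$ from $e$ to $\cP$. Reversing it gives the required path.

Any two distinct points on this path are Pareto-ranked and FA-undominated. For scalar $U$, the one with higher errors must be strictly fairer. \qed

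\subsection{Proof of Proposition \ref{prop:weights}}

Let $T$ be the cone generated by $\cE-e$, which is closed because $\cE$ is a polytope. By convexity, $e\notin\cF$ if and only if $T$ meets $-K(e)$. The set $K(e)$ is compact and convex, and it contains $\one$. So the two sets are disjoint if and only if some $\nu$ is nonnegative on $T$ and strictly positive on $K(e)$. This is the first claim.

For the deviation measure, let $A$ and $B$ be the sets of groups with errors strictly above and strictly below $\bar e$. A vector $w\ge0$ with $\bar w=1$ lies in $K(e)$ if and only if $w_g\ge1$ on $A$, $w_g\le1$ on $B$, and $w_g=1$ elsewhere. If $e$ is constant, then $K(e)=\{\one\}$ and the left side of \eqref{eq:dev} is an empty sum. Otherwise, $K(e)$ consists of the vectors $w=\one-y+(\sum_gy_g)\pi$, where $y\in[0,1]^B$ and $\pi$ is a probability vector on $A$. For these,
\[
\nu\cdot w=\sum_g\nu_g-\sum_{g\in B}y_g(\nu_g-\nu\cdot\pi).
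\]
Minimizing over $\pi$ and $y$ gives \eqref{eq:dev}. \qed

\section{Proofs for Section \ref{sec:survive}}

\subsection{Proof of Theorem \ref{thm:collapse}}

Let $e^g$ be the unique Pareto-optimal point that minimizes group $g$'s error. We first show that it is $S$-optimal for every coalition $S\ni g$. Suppose $x\in\cE$ has $x_S\le e^g_S$. A Pareto-optimal point below $x$ also minimizes group $g$'s error, so it equals $e^g$. Hence $e^g\le x$ and $x_S=e^g_S$.

Suppose $X$ is coalition-balanced. Since $n\ge3$, the set $\{g,h\}$ is a coalition for all $g$ and $h$. By Proposition~\ref{prop:bench}(c), every coordinate of $e^g$ is therefore at most the mean of $e^g$. So $e^g$ is constant. Two constant Pareto-optimal vectors are equal, so $e^1=\dots=e^n$. This point minimizes every error and is the whole Pareto frontier.

Conversely, if $\cP=\{c\one\}$, then an $S$-optimal $e$ has $e_S=c\one$ and $\bar e\ge c$, so $e\notin D_S$. The rest of (a) follows from Theorem~\ref{thm:main}(b).

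Under (D), Lemma~\ref{lem:regular} shows that $X$ is tie-free and that the points $e^g$ are distinct. So $X$ is coalition-skewed by (a), and Proposition~\ref{prop:strong} gives (b). \qed

\subsection{Proof of Proposition \ref{prop:ball}}

Let $B$ have center $c\one$ and radius $\rho>0$, and suppose that coalition-skewed sets $\cE^k$ converge to $B$. Along a subsequence, there is a fixed $S$ with $S$-optimal points $e^k\in D_S$. By (F2), they are supported by unit vectors $\nu^k\ge0$ that vanish outside $S$. We may assume $e^k\to e$ and $\nu^k\to\nu$.

Then $\nu$ supports $e$ in $B$, so $e=c\one-\rho\nu$. The outsiders have error $c$, and the insiders' mean is below $c$. But by Proposition~\ref{prop:bench}(a), no outsider's error at $e^k$ exceeds the insiders' mean. Passing to the limit gives a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

\begin{lemma}\label{lem:realize}
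Given $b,v^1,\dots,v^N\in\mathbb Q^n$, one can construct in polynomial time an instance whose feasible set is $\frac34\one+\lambda\big(b+\sum_i[0,1]v^i\big)$ for some $\lambda>0$.
\end{lemma}

\begin{proof}
Let the groups be equally likely and let $X\in\{0,\dots,N\}$. Conditional on $G=g$ and for $i\ge1$, give $(X,Y)=(i,0)$ probability $\lambda(v^i_g)^+$ and $(i,1)$ probability $\lambda(-v^i_g)^+$. Give $(0,2)$ probability $q_g=\frac12+\lambda(2b_g+\sum_iv_g^i)$, and split the remainder equally between $(0,0)$ and $(0,1)$. These are probabilities when $\lambda$ is small.

Switching the decision at $i\ge1$ from $0$ to $1$ changes the errors by $\lambda v^i$, and the decision at $0$ has no effect. Finally, $e_g(0)=\frac12+\frac12q_g-\frac\lambda2\sum_iv^i_g=\frac34+\lambda b_g$.
\end{proof}

The bounds in Proposition~\ref{prop:bench}(b), and dominance under the deviation measure, are unchanged by positive scaling and by adding a constant vector. We may thus work with sets $b+\sum_i[0,1]v^i$, and we call the $v^i$ \emph{generators}. A vector $\nu$ supports $b+\sum_ia_iv^i$ if and only if $a_i=1$ whenever $\nu\cdot v^i<0$ and $a_i=0$ whenever $\nu\cdot v^i>0$. Both source problems below are NP-complete \cite{Karp}.

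\subsubsection{Part (a)}
We reduce from \textsc{Feedback Arc Set}. Given a loopless digraph on $V=\{1,\dots,r\}$ with $M\ge1$ arcs and an integer $k\ge0$, it asks whether deleting at most $k$ arcs can make the digraph acyclic.

Let the groups be $\{0\}\cup V$, and put $\delta=1/(4r)$, $\varepsilon=\delta/(4M)$ and $L=M+1$. Take $b=(M-k-\frac12)\one_0$ and the following generators:
\begin{enumerate}
\item $-\one_0+\varepsilon(2\cdot\one_h-\one_g)$ for each arc $(g,h)$;
\item $\delta(\one_g-\one_h)$ for each ordered pair of distinct vertices;
\item $L(\one_g-\one_0)$ for each vertex $g$;
\item $\one_g$ for each group $g$.
\end{enumerate}
Family (4) ensures condition (I). By Theorem~\ref{thm:main}, it suffices to show that the instance is coalition-skewed if and only if the answer is yes. About $D_S$ we use only the bounds of Proposition~\ref{prop:bench}(b), which the pairwise gaps also satisfy.

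Family (1) changes a vertex's error by at most $\delta/2$ in absolute value, and families (1) and (2) together change it by less than $1/4$. Let $e$ be $S$-optimal and Pareto optimal. Then family (4) has zero coefficients. By (F3), $e$ is supported by some $\nu$ with $\nu_S\gg0$ and $\nu_{-S}=0$.

\emph{Case $S\ne V$.} Let $I=V\cap S$ and $Z=V\setminus S$. Since $S$ is proper, $Z$ is nonempty. For $g\in Z$ and $h\in I$, the generator $\delta(\one_g-\one_h)$ has coefficient $1$ and its negative has coefficient $0$. So family (2) contributes a total of $\delta|Z||I|$ to the errors in $Z$, and at least $\delta|I|$ to some $g\in Z$. It contributes at most $\delta(|I|-2)$ to each $h\in I$.

Family (1) changes $e_g-e_h$ by at most $\delta$. Family (3) contributes at least as much to $g$ as to $h$, because $g$'s coefficient is $1$ if $0\in S$ and $h$'s coefficient is $0$ if $0\notin S$. Hence $e_g>e_h$ for all $h\in I$. If $0\in S$, then also $e_0\le M-L<0<e_g$. An outsider thus has a higher error than every insider, so $e\notin D_S$.

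\emph{Case $S=V$.} Family (3) has zero coefficients, so $|e_g|<1/4$ for all $g\in V$. An arc $(g,h)$ with a positive coefficient has $\nu_g\ge2\nu_h$, so these arcs form an acyclic subgraph. If the answer is no, there are at most $M-k-1$ of them. Then $e_0\ge\frac12$ and $e\notin D_V$.

If the answer is yes, order the vertices so that at most $k$ arcs point backward. Let $\nu_0=0$, and let $\nu_g$ run through decreasing powers of $3$ along this order. Take a point supported by $\nu$ with zero coefficients on family (4). It is $V$-optimal, family (3) has zero coefficients, and every forward arc has coefficient $1$. So $e_0\le-\frac12<\min e_V$, and the point lies in $D_V$.

\subsubsection{Part (b)}
We reduce from \textsc{Subset Sum}, with positive integers $s_1,\dots,s_r$ and target $T$. The groups are $0,1,\dots,r$ and $*$, so $n=r+2$. Put $\beta_i=n(1+s_i)$ and $\tau=n(r+T)$. The generators are
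\[
\one_i-n\one_0\quad\text{and}\quad\one_i-\beta_i\one_0\quad(i=1,\dots,r),\qquad z=\one_*-\sum_{i=1}^r\one_i+\tau\one_0,
\]
and $b=\big(3n+\sum_i(n+\beta_i)\big)\one_0$.

At every feasible point, $e_0\ge3n$ and all other errors lie in $[-1,2]$. So group $0$ is strictly above the mean and all other groups are strictly below it. Condition \eqref{eq:dev} becomes
\begin{equation}\label{eq:ss}
\nu_0+\sum_{g\neq0}\min(\nu_g,\nu_0)>0 .
\end{equation}
We show that $\cF\neq\cP$ if and only if some subset sums to $T$.

Suppose $\sum_{i\in I}s_i=T$. Let $\nu_0=1$ and $\nu_*=0$, with $\nu_i=\beta_i$ for $i\in I$ and $\nu_i=n$ otherwise. Then \eqref{eq:ss} holds, and $\nu$ is orthogonal to $n-1$ linearly independent generators, namely $z$ and one for each $i$. Take the point supported by $\nu$ that has coefficient $\frac12$ on these generators. It lies in $\cF$ by Proposition~\ref{prop:weights}. Every vector that supports it is a multiple of $\nu$, so by (F3) it is not in $\cP$.

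Now suppose no subset sums to $T$, and let $e\in\cF$ be supported by a vector $\nu$ satisfying \eqref{eq:ss}. Then $\nu_0>0$. After normalizing $\nu_0=1$, we have $\nu_*>-n$. We construct $\mu\gg0$ such that, for every generator $v$, the product $\mu\cdot v$ is zero or has the sign of $\nu\cdot v$. Such a $\mu$ supports $e$, so that $e\in\cP$.

Set $\mu_0=1$, and for $i=1,\dots,r$ set
\[
\mu_i=\begin{cases}n&\text{if }\nu_i\le n,\\ \beta_i&\text{if }n<\nu_i\le\beta_i,\\ \max(\nu_i,\tau+1)&\text{if }\nu_i>\beta_i.\end{cases}
\]
This meets the requirement for all generators other than $z$. Let $\Lambda=\sum_{i=1}^r\mu_i-\tau$, so that $\mu\cdot z=\mu_*-\Lambda$. If $\nu\cdot z>0$, choose any $\mu_*>\max(\Lambda,0)$.

If $\nu\cdot z\le0$, then $\Lambda\ge\sum_{i=1}^r\nu_i-\tau\ge\nu_*>-n$. We claim that $\Lambda>0$. This is clear if $\nu_i>\beta_i$ for some $i$. Otherwise $\Lambda=n(\sum_{i\in I}s_i-T)$ for some subset $I$, so $\Lambda$ is a nonzero multiple of $n$ that exceeds $-n$. Setting $\mu_*=\Lambda$ completes the construction. \qed

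\end{document}
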